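\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\P{{\bf P}}
\def\CC{{\bf C}}
\def\C{{\cal C}}
\def\K{{\cal K}}
\def\O{{\cal O}}
\def\F{{\cal F}}
\def\E{{\cal E}}
\def\Hom{{\rm Hom}}

\begin{document}

\begin{center}
{\Large \bf Unobstructedness of deformations of holomorphic maps}\\
{\Large \bf onto manifolds of arbitrary Picard number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Let $X$ be a projective manifold with a birational morphism onto a
manifold whose quotient by its minimal rational curves is not
uniruled. We prove that deformations of a surjective morphism from a
normal projective variety onto $X$ are unobstructed once the
pull-back of one line bundle is fixed. No condition is imposed on the
Picard number or on the varieties of minimal rational tangents, and
arbitrary smooth blow-ups of projective space are allowed. In the
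absence of projective bundle structures the line bundle need not be
fixed. For every Fano manifold of Picard number 1 other than
projective space, all infinitesimal deformations come from vector
fields on the target. In contrast, we construct an obstructed
morphism from a rational manifold onto a Fano manifold of Picard
number 3.
\end{abstract}

\medskip
2020MSC: 14J45, 14D15, 32H02

\section{Introduction}

All varieties are complex and irreducible, except that varieties of
minimal rational tangents may be reducible. We write $T(X)$ for the
tangent sheaf of $X$ and $\Hom^s(Y,X)$ for the scheme of surjective
morphisms $Y\to X$. When $X$ is smooth, the Zariski tangent space of
this scheme at $f$ is $H^0(Y,f^*T(X))$. A component $\K$ of the space
of rational curves on a projective manifold is a {\it minimal
component} if the family $\K_x$ of its members through a general
point $x$ is non-empty and complete. Its members are called {\it
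minimal rational curves}, and their tangent directions at $x$ form
the {\it variety of minimal rational tangents} $\C_x$.

Our starting point is the following theorem of Hwang [H3], which
builds on his work with Mok.

\medskip
{\bf Theorem 1.1} {\it Let $X$ be a Fano manifold of Picard number 1
with a minimal component for which $\C_x$ is finite or is not a union
of linear subspaces. Then $H^0(Y,f^*T(X))=f^*H^0(X,T(X))$ for every
surjective morphism $f:Y\to X$ from a projective variety. In
particular, $\Hom^s(Y,X)$ is smooth.}

\medskip
For normal $Y$, smoothness is also known when $X$ is not uniruled, by
Hwang, Kebekus and Peternell [HKP]. For general $X$, Kebekus and
Peternell [KP] reduce the study of deformations to those over the
maximal rationally connected quotient. Rigidity results are known for
Fano manifolds with $b_2=b_4=1$ [H1] and for certain blow-ups of
projective space [H2], [FH].

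We treat the following class of targets. On a projective manifold
$X_0$, the rational functions which are constant on the general
member of every minimal component form the function field of a
variety $S$. We say that $X_0$ has {\it enough minimal rational
curves} if $S$ is not uniruled; a point counts as non-uniruled.
Equivalently, $X_0\dashrightarrow S$ is the maximal rationally
connected fibration. The condition holds if $X_0$ is not uniruled. It
holds, with $S$ a point, if every prime divisor has positive degree
on some minimal rational curve. Thus it holds for all Fano manifolds
of Picard number 1 and all rational homogeneous spaces. It is
preserved under products. The main result of this paper is as
follows.

\medskip
{\bf Theorem 1.2} {\it Let $\beta:X\to X_0$ be a birational morphism
of projective manifolds, where $X_0$ has enough minimal rational
curves, and let $H$ be an ample line bundle on $X_0$. For every normal
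projective variety $Y$, all scheme-theoretic fibers of
$$\Hom^s(Y,X)\longrightarrow {\rm Pic}(Y),\qquad f\mapsto f^*\beta^*H$$
are smooth. In particular, $\Hom^s(Y,X)$ is smooth if
$H^1(Y,\O_Y)=0$.}

\medskip
The line bundle has to be fixed already for $X=\P^1$. On a
non-hyperelliptic curve $Y$ of genus 4 with a unique $g^1_3$, the maps
of degree 3 form a three-dimensional scheme whose tangent spaces
$H^0(Y,K_Y)$ have dimension 4. The next theorem shows that this can
happen only in the presence of projective bundles.

\medskip
{\bf Theorem 1.3} {\it In the situation of Theorem 1.2, assume
moreover:

$(*)$ no finite normal cover of $X_0$ which is \'etale over the general
minimal rational curves contains a dense open subset, \'etale over
$X_0$, which is a $\P^k$-bundle ($k\ge1$) whose lines map to minimal
rational curves.

\noindent Then every surjective $f:Y\to X$ factors as $Y\to Y_3\to
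Y_2\to Y_1\to X$, with $Y_i$ normal and finite over $X$, in such a way
that $H^0(Y,f^*T(X))$ is the sum of the images of the spaces
$H^0(Y_i,T(Y_i))$. The scheme $\Hom^s(Y,X)$ is smooth, and every small
deformation of $f$ is obtained by inserting automorphisms of the
$Y_i$.}

\medskip
Condition $(*)$ holds, for example, if no $\C_x$ is a union of linear
subspaces. In Picard number 1, our method removes the hypothesis on
$\C_x$ from Theorem 1.1.

\medskip
{\bf Theorem 1.4} {\it Let $X$ be a Fano manifold of Picard number 1
which is not a projective space. Then $H^0(Y,f^*T(X))=f^*H^0(X,T(X))$
for every surjective morphism $f:Y\to X$ from a projective variety.}

\medskip
One might expect $\Hom^s(Y,X)$ to be smooth for every projective
manifold $X$, or at least for every Fano manifold, when $Y$ is smooth
and $H^1(Y,\O_Y)=0$. This is false.

\medskip
{\bf Theorem 1.5} {\it There is a generically finite surjective
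morphism $f:Y\to X$ of rational projective manifolds at which
$\Hom^s(Y,X)$ is not smooth. One can take $X$ to be a threefold, or a
Fano manifold of dimension 14 and Picard number 3.}

\medskip
So the hypothesis on $X$ in Theorem 1.2 cannot be omitted. We do not
claim that it characterizes the manifolds satisfying the conclusion.

In Section 2 we pass to a Galois cover and study how inertia groups
act on infinitesimal deformations. Two ideas there are Hwang's: to
compare the branches of a section along a minimal rational curve
[H3], and to play different curves through a branch point against
each other [H1], [H3]. The use of positivity on complete intersection
curves comes from [HKP] and [KP]. The main new step is in Section 3,
where infinitesimal deformations tangent to a family of projective
spaces are integrated along straight lines. A Harnack inequality for
algebraic functions shows that the result extends across the divisors
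where the family degenerates. Theorems 1.2 and 1.3 are proved in
Section 4, Theorem 1.4 in Section 5, and Theorem 1.5 in Section 6.

\section{Minimal rational curves and ramification divisors}

We refer to [K] for free rational curves and rationally connected
fibrations. A rational curve $\nu:\P^1\to X_0$ is {\it standard} if
$\nu^*T(X_0)=\O(2)\oplus\O(1)^p\oplus\O^q$, and then
$\O(2)\oplus\O(1)^p$ is its {\it positive part}. General minimal
rational curves are standard. We call a minimal component $\K$ {\it
linear} if $\C_x$ is a union of linear subspaces, possibly points, for
general $x$. We use two known facts.

\medskip
(A) Let $x$ be general. If a non-zero vector $v\in T_x(X_0)$ lies in
the positive part of the general member of a component of $\K_x$, then
$\K$ is linear and the corresponding component of $\C_x$ contains
$[v]$. See [HM, Corollary 1 and Proposition 13] and [A, Lemmas 4.2 and
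4.3].

(B) If $\K$ is linear and $\dim\C_x=k-1$, there are a $\P^k$-bundle
$P\to Q$ over a smooth variety and an \'etale morphism $\mu:P\to X_0$
with the following properties. The members of $\K$ through a general
point $x$ are the birational images of lines in the fibers, and the
points of $\mu^{-1}(x)$ correspond bijectively to the components of
$\C_x$. This is [A, Theorem 3.1]. The map $\mu$ is \'etale after
shrinking $Q$ because $K_P$ and $\mu^*K_{X_0}$ both have degree $-k-1$
on lines.

\medskip
The following observation is due to Hwang [H1] in the case of a single
minimal component.

\medskip
{\bf Proposition 2.1} {\it Let $\K$ and $\K'$ be linear minimal
components, possibly equal. For general $x$, a component of $\C_x$ and
a component of $\C'_x$ are equal or disjoint.}

\medskip
{\it Proof}. Suppose they meet. Then the map from a component of
$P\times_{X_0}P'$ to $Q\times Q'$ has fibers of positive dimension.
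These fibers are complete, so there is a complete curve in
$\P^k\times_{X_0}\P^{k'}$ through the given point over $x$. On this
curve $T(\P^{k'})$ is ample and the normal bundle of the immersion
$\P^k\to X_0$ is trivial. The natural map from the first to the second
therefore vanishes. This gives one inclusion, and the other follows by
symmetry. $\Box$

\medskip
In this section and the next, $\beta:X\to X_0$ is as in Theorem 1.2
and $f:Y\to X$ is a finite Galois morphism with $Y$ normal and with
group $G$. We put
$$V=H^0(Y,f^*T(X))$$
and {\it assume that $G$ acts faithfully on $V$}. Let $Y\to
Y_0\stackrel{f_0}{\to}X_0$ be the Stein factorization of $\beta\circ
f$. Elements of $V$ will be viewed both as sections of $f_0^*T(X_0)$
and as rational vector fields on $Y$.

A prime divisor $\Delta\subset Y$ is {\it exceptional} if it is
contracted in $Y_0$. Its inertia group $I_\Delta\subset G$ consists of
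the elements fixing it pointwise. By a {\it ramification divisor} we
mean a non-exceptional prime divisor $R$ with $I_R\ne1$. It is {\it
active} if its image in $X_0$ meets the general member of some minimal
component, and {\it passive} otherwise. Let
$$N\subset N_1\subset G$$
be the normal subgroups generated by the inertia groups of the active
divisors and of all ramification divisors, respectively. By purity of
the branch locus, $Y_0/N_1$ is \'etale over $X_0$, and $Y_0/N$ is
\'etale over the general minimal rational curves.

We say that $\sigma\in V$ is {\it logarithmic} along $\Delta$ if, at a
general point of $\Delta$, it is a regular vector field tangent to
$\Delta$. Near such a point $f$ has the form $(w_1^j,w_2,\dots,w_n)$.
So the condition means that $\sigma(e)/e$ is regular there, where $e$
is a local equation of $f(\Delta)$.

\medskip
{\bf Proposition 2.2} {\it An element $\sigma\in V$ is logarithmic
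along $\Delta$ in each of the following cases.

(a) $\Delta$ is exceptional.

(b) $\sigma$ is tangent to the fibers of a dominant rational map
$Y\dashrightarrow Q$, and $\Delta$ does not dominate $Q$.}

\medskip
{\it Proof}. (a) Let $e$ run over local equations of the reduced
exceptional divisor of $\beta$. On a resolution of $Y$, the functions
$\sigma(e)/e$ differ by regular functions. They have a well-defined
polar divisor $E$, which is exceptional over $Y_0$. Their leading terms
give a non-zero section of $\O(E)$ on each component of $E$. But by the
negativity of exceptional divisors, a non-zero $E$ has a component
covered by curves on which $E$ has negative degree. Hence $E=0$.

(b) Some rational function on $Q$ pulls back to $w_1^mu$, with $m\ne0$
and $u$ a unit. It is killed by $\sigma$, and
$\sigma(w_2),\dots,\sigma(w_n)$ are regular. Thus
$(m+w_1u^{-1}\partial u/\partial w_1)\,\sigma(w_1)/w_1$ is regular.
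$\Box$

\medskip
A {\it sheet} of a linear minimal component is a rational map
$Y_0\dashrightarrow P$ over $X_0$. We identify it with the foliation
$\F$ on $Y$ induced by $P\to Q$, which determines it by [HM, Theorems 1
and 2]. A sheet singles out a component $Y^\circ$ of
$Y_0\times_{X_0}P$ which is \'etale and birational over $Y_0$. So
$Y^\circ$ is an open subset of $Y_0$, and it is finite and Galois over
$P$. The {\it general leaves} of $\F$ are the components $L$ of the
general fibers of the proper map $Y^\circ\to Q$. The coverings
$L\to\P^k$ are Galois, with a common group $G_\F\subset G$. Let
$V_\F\subset V$ be the subspace of elements tangent to $\F$. By
Proposition 2.1, distinct sheets have zero intersection at a general
point.

\medskip
{\bf Proposition 2.3} {\it For each active divisor $R$ there is a
unique sheet $\F_R$ such that
$$(g-1)V\subset V_{\F_R}\quad\mbox{for all } g\in I_R.$$
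Every minimal component whose general member meets $f_0(R)$ is linear
and has $\F_R$ as a sheet. A ramification divisor $R$ meets the general
leaf of a sheet $\F$ if and only if $R$ is active and $\F=\F_R$. In
that case $I_R\subset G_\F$.}

\medskip
{\it Proof}. A general member $\nu:\P^1\to X_0$ of a minimal component
$\K$ avoids any given subset of codimension 2 and is transversal to the
branch divisor. So $Y_0\times_{X_0}\P^1$ is a smooth curve; we call its
components {\it lifts}. Take an irreducible family of lifts, dominating
$\K$, whose general member $C'$ meets $R$. Then $C'$ is stable under
$I_R$.

For $\sigma\in V$ and $\omega\in H^0(\P^1,\nu^*T^*(X_0))$, the function
$\omega(\sigma)$ on $C'$ is constant. Hence for $g\in I_R$ the section
$\tau=(g-1)\sigma$ is killed by every $\omega$, which means that it
lies in the positive part along $C'$. By faithfulness, some $\tau$ is
non-zero. The members of our family through a general point $y$ map
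onto dense subsets of some components of $\K_x$, where $x=f_0(y)$. By
(A), $\K$ is linear and the corresponding components of $\C_x$ contain
the directions of all the non-zero vectors $\tau(y)$. By Proposition
2.1, such a component is unique, and it depends neither on $\K$ nor on
the family. This defines $\F_R$, and $C'$ lies in one of its leaves.

Thus $R$ meets the general leaf of $\F_R$. The group $I_R$ preserves
$\F_R$ and fixes a point of that leaf, so $I_R\subset G_{\F_R}$.
Conversely, suppose that $R$ meets the general leaf $L$ of $\F$. The
image of $R\cap L$ is a hypersurface in $\P^k$. So $R$ meets a family
of lifts tangent to $\F$, and $\F=\F_R$ by the above. $\Box$

\medskip
{\bf Proposition 2.4} {\it Let $\F$ be a sheet.

(a) The projection to $Q$ of any $\sigma\in V$ is constant on the
general leaves of $\F$. If $\F'$ is another sheet, then
$[V_\F,V_{\F'}]=0$.

(b) If $\F$ is not $N$-invariant, the elements of $V_\F$ are
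logarithmic along all ramification divisors and are regular vector
fields on $Y$.

(c) If $\F$ is $N$-invariant, the cover $Y_0/N$ violates $(*)$.}

\medskip
{\it Proof}. (a) The first assertion holds because the leaves are
complete. It implies $[\sigma,\F]\subset\F$. Hence
$[V_\F,V_{\F'}]$ is tangent to both $\F$ and $\F'$.

(b) Choose an active $R$ and $g\in I_R$ with $g\F\ne\F$. Since $g$
preserves $\F_R$, we also have $\F_R\ne\F$. For $\sigma\in V_\F$,
$$\sigma=g\sigma-(g-1)\sigma\in V_{g\F}+V_{\F_R}.$$
By Proposition 2.3, a ramification divisor either misses the general
leaf of $\F$, or misses the general leaves of both $g\F$ and $\F_R$.
Now apply Proposition 2.2.

(c) The images of the passive divisors pull back to divisors on $P$ of
degree zero on lines. After shrinking $Q$, the finite map $Y^\circ/N\to
P$ is therefore \'etale. So $Y^\circ/N$ is a $\P^k$-bundle over an
\'etale cover of $Q$. $\Box$

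\medskip
For a $G$-submodule $W\subset V$, let $\E_W$ be the dual of the sheaf
$(f_{0*}\O_{Y_0}\otimes W^*)^G$. It is reflexive of rank $\dim W$.
There is a natural equivariant map $W\otimes\O_{Y_0}\to f_0^*\E_W$ in
codimension 1, which is bijective off the ramification locus.
Evaluation of sections descends to a map $\E_W\to T(X_0)$.

The hypothesis on $X_0$ is used only in the next proposition. We call
an element of $V$ {\it vertical} if it is tangent to the fibers of
$Y\dashrightarrow S$.

\medskip
{\bf Proposition 2.5} {\it (a) For $g\in N_1$, the elements of $(g-1)V$
are vertical.

(b) Every vertical element of $V^N$ is a regular vector field on
$Y/N$.}

\medskip
{\it Proof}. (a) Put $W=\sum_{g\in N_1}(g-1)V$. This $G$-module has no
non-zero quotient with trivial $N_1$-action. Let $C\subset X_0$ be a
general complete intersection curve of large degree. Then
$C'=f_0^{-1}(C)$ is smooth and connected.

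Suppose that $\E_W|_C$ is not ample. By Hartshorne's criterion it has a
non-zero quotient bundle $\E'$ of degree $\le0$. The bundle $f_0^*\E'$
is generically generated by $W$. Hence it is trivial, and $W$ surjects
onto its space of sections. The inertia group of each ramification
divisor fixes a point of $C'$ and acts trivially on the fiber of
$f_0^*\E'$ there. So $N_1$ acts trivially on the space of sections, a
contradiction.

Thus the image of $\E_W|_C$ in $T(X_0)|_C$ is ample. By [KST, Corollary
5], an ample subsheaf of $T(X_0)|_C$ is tangent to the maximal
rationally connected fibration.

(b) Let $Z=Y_0/N$. The preimage in $Z$ of a general minimal rational
curve is a union of rational curves. A rational function on $Z$ which
is constant on all these curves is algebraic over $\CC(S)$, because the
coefficients of its characteristic polynomial over $\CC(X_0)$ lie in
$\CC(S)$. Apply this to functions on the maximal rationally connected
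quotient of a resolution $Z'$ of $Z$. It shows that the components of
the general fiber of $Z'\dashrightarrow S$ are rationally connected.
The map $X_0\dashrightarrow S$ is almost holomorphic, so over a small
affine open subset of $S$ we obtain an open set $Z^\circ\subset Z$
which is proper over it. The preimage of $Z^\circ$ in $Z'$ has
$H^1(\O)=0$. By normality, $H^1(Z^\circ,\O)=0$.

Let $\sigma\in V^N$ be vertical, let $R$ be passive, and let $e$ run
over local equations of $f_0(R)$. By the vanishing just proved, there
is a rational function $h$ on $Z$ with the same polar parts on
$Z^\circ$ as the functions $\sigma(e)/e$. Its poles miss the preimages
of general minimal rational curves. Therefore $h$ is algebraic over
$\CC(S)$, and it has no pole dominating $S$. So $\sigma$ is logarithmic
along $R$ if $R$ dominates $S$. It is logarithmic along the remaining
passive divisors and along the exceptional divisors by Proposition 2.2.
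The map $Y/N\to X$ ramifies along no other divisor. $\Box$

\section{Deformation along straight lines}

We begin with a Harnack inequality.

\medskip
{\bf Proposition 3.1} {\it For each $d$ there is a constant $c$ with
the following property. Let $p:\Gamma\to\P^1$ be a map of degree $d$
from a connected compact Riemann surface, unramified over the disc
$|t|<1$. Let $\psi\in H^0(\Gamma,p^*\O(1))$ have trace zero. View
$\psi$ as a function on $p^{-1}(\CC)$ and put
$m(t)=\max_{p(w)=t}|\psi(w)|$. Then $m(t)\le c\,m(0)$ for
$|t|\le1/2$.}

\medskip
{\it Proof}. Otherwise there is a sequence $(\Gamma_j,p_j,\psi_j)$ with
$\max_{|t|\le1/2}m_j(t)=1$ and $m_j(0)\to0$. The polynomials
$$\chi_j(t,u)=\prod_{p_j(w)=t}(u-\psi_j(w))$$
have total degree $d$ and bounded coefficients. Passing to a
subsequence, they converge to a polynomial $\chi$, and the $d$ branches
of $\psi_j$ over the unit disc converge to holomorphic functions. These
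functions vanish at $0$ and are not all zero. The coefficient of
$u^{d-i}$ in $\chi$ thus has degree $\le i$ and vanishes to order $\ge
i$ at $0$. Hence $\chi=\prod_i(u-b_it)$. The $b_i$ have sum zero and
are not all zero, so they are not all equal.

The coefficients of $t^{-d}\chi_j(t,tu)$ converge to those of
$\prod_i(u-b_i)$, uniformly on $1/4\le|t|\le\infty$. For large $j$,
assign to a point of $\Gamma_j$ over $1/4<|t|\le\infty$ the value $b_i$
nearest to $\psi_j/p_j$. This function is locally constant and not
constant. Each of the $d$ discs over $|t|<1$ meets its domain in a
connected annulus. So it extends to a locally constant function on
$\Gamma_j$, which is impossible. $\Box$

\medskip
Let $\hat X_0$ be the $\CC^*$-bundle of non-zero vectors in $H^{-1}$,
so that sections of powers of $H$ are functions on $\hat X_0$. A hat
will denote the pull-back of this bundle to any variety over $X_0$. Let
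$\hat V$ be the space of $\CC^*$-invariant sections of the pull-back of
$T(\hat X)$ to $\hat Y$. The kernel of the natural map $\hat V\to V$ is
spanned by the Euler field. We say that $\sigma\in\hat V$ is {\it
balanced} for a sheet $\F$ if its image lies in $V_\F$ and
$$\sum_{g\in G_\F}g\sigma=0.$$
By Proposition 2.3, if $R$ is active and $g\in I_R$, all elements of
$(g-1)\hat V$ are balanced for $\F_R$.

Fix $\F$ and a balanced $\sigma$. If $H$ has degree $a$ on the lines of
$P$, the fibers of $\hat P\to Q$ are quotients of
$\CC^{k+1}\setminus\{0\}$ by the $a$-th roots of unity. They carry a
canonical flat affine structure. On a general leaf $L$, the field
$\sigma$ is a section of trace zero of the pull-back of $\O(1)^{k+1}$.
We view it as a multi-valued vector field on $\CC^{k+1}\setminus\{0\}$,
whose branches are the $g\sigma$ with $g\in G_\F$. Let
$M(x)\subset\CC^{k+1}$ be the absolutely convex hull of its values at
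$x$.

Choose a non-zero section $b$ of a power of $H$ which vanishes on the
branch locus of $f_0$ and on the image of the exceptional locus of
$\beta$. It restricts to a homogeneous polynomial on $\CC^{k+1}$. Let
$c$ be the constant of Proposition 3.1 for $d=|G_\F|$.

\medskip
{\bf Proposition 3.2} {\it If $b(x+t\xi)\ne0$ for $|t|<r$, then
$M(x+t\xi)\subset c\,M(x)$ for $|t|\le r/2$.}

\medskip
{\it Proof}. By continuity we may decrease $r$ slightly and assume that
$(x,\xi)$ is general. By Bertini's theorem, the preimage in $L$ of the
line spanned by $x$ and $\xi$ is then smooth and connected. Apply
Proposition 3.1 to $\lambda(\sigma)$ for each linear form $\lambda$ on
$\CC^{k+1}$. We get
$\max_{M(x+t\xi)}|\lambda|\le c\max_{M(x)}|\lambda|$ for all $\lambda$,
which is the asserted inclusion. $\Box$

\medskip
Let $y\in\hat Y$ lie over a general leaf, with $b(y)\ne0$. Represent
its image in $\hat P$ by $x\in\CC^{k+1}$, and $\sigma(y)$ by
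$\xi\in\CC^{k+1}$. Let $\gamma_y(t)$ be the lift to $\hat Y$, starting
at $y$, of the straight path $x+t\xi$. It is defined on every disc
about $0$ on which $b(x+t\xi)\ne0$. For $h\in\CC(\hat Y)$, let
$\theta_\sigma(h)$ be the Taylor series of $h(\gamma_y(t))$. The affine
structure is algebraic, so the coefficients are rational functions of
$y$. We obtain a $\CC^*$-equivariant automorphism
$$\theta_\sigma=1+t\sigma+\cdots$$
of the $\CC[[t]]$-algebra $\CC(\hat Y)[[t]]$. If $g\in G$ preserves
$\F$, then $g\theta_\sigma g^{-1}=\theta_{g\sigma}$.

For a prime divisor $\Delta\subset Y$, let $O_\Delta$ be the local ring
of $\hat Y$ along $\hat\Delta$, and let $A_\Delta$ be its subring of
$I_\Delta$-invariants.

\medskip
{\bf Proposition 3.3} {\it If $\Delta$ is active and $\F_\Delta=\F$,
then $\theta_\sigma(A_\Delta)\subset O_\Delta[[t]]$. For every other
prime divisor $\Delta\subset Y$, we have
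$\theta_\sigma(O_\Delta)\subset O_\Delta[[t]]$.}

\medskip
{\it Proof}. Suppose first that $\Delta$ is not exceptional and meets
the general leaf. Then $x$ and $\xi$ are holomorphic at a general point
of $\hat\Delta$. So $\theta_\sigma$ maps the corresponding local ring
of $\hat X_0$ into $O_\Delta[[t]]$. Since $A_\Delta$ is formally
\'etale over that ring, it is mapped into $O_\Delta[[t]]$ as well. By
Proposition 2.3, either $\Delta$ is active with $\F_\Delta=\F$, or
$A_\Delta=O_\Delta$.

In the remaining cases, all $g\sigma$ with $g\in G_\F$ are logarithmic
along $\hat\Delta$, by Proposition 2.2. We may assume that $b$ vanishes
on $\Delta$. Fix $h\in O_\Delta$. Take a small polydisc $\Omega$ about
a general point of $\hat\Delta$, with coordinates $w_0,\dots,w_n$ and
$\hat\Delta=\{w_0=0\}$. We may assume that near its closure $h$ is
holomorphic and $b$ is a unit times a power of $w_0$. Give
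$\Omega\setminus\hat\Delta$ the metric for which
$$w_0\,\partial/\partial w_0,\ \partial/\partial w_1,\ \dots,\
\partial/\partial w_n$$
is an orthonormal frame. Then the fields $g\sigma$ and the form $d\log
b$ are bounded, and $\hat\Delta$ is at infinite distance. Let $\Omega'$
be a smaller concentric polydisc, and let
$y\in\Omega'\setminus\hat\Delta$ lie over a general leaf. The constants
below do not depend on $y$.

The polynomial $p(t)=b(x+t\xi)/b(x)$ has degree at most some constant
$D$. Let $r\in(0,\infty]$ be the least modulus of its zeros. For
$|t|\le r/3$, Proposition 3.2 applied at the point $x+t\xi$ gives
$$\xi\in M(x)\subset c\,M(x+t\xi).$$
Thus the velocity of $\gamma_y$ at time $t$ lies in $c$ times the
absolutely convex hull of the vectors $(g\sigma)(\gamma_y(t))$. It is
bounded as long as the path stays in $\Omega$. Consequently there are
constants $\varepsilon,c'>0$ such that
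$$\gamma_y(t)\in\Omega\quad\mbox{and}\quad|p(t)-1|\le c'|t|
\qquad\mbox{for } |t|\le\min(\varepsilon,r/3).$$
If $r<3\varepsilon$, Cauchy's estimate on $|t|=r/3$ shows that the
coefficients of $p$ satisfy $|p_j|r^j\le3^{j-1}c'r$ for $j\ge1$.
Evaluating at a zero of modulus $r$, we get $1\le3^Dc'r$. So $r$ is
bounded below independently of $y$.

It follows that $\gamma_y$ maps a disc of fixed radius into $\Omega$.
By Cauchy's estimate, each coefficient of $\theta_\sigma(h)$ is bounded
on a dense subset of $\Omega'$. Hence it has no pole along
$\hat\Delta$. $\Box$

\section{Proof of Theorems 1.2 and 1.3}

{\it Proof of Theorem 1.2}. Let $f:Y\to X$ be surjective, with $Y$
normal. The scheme of $\CC^*$-equivariant morphisms $\hat Y\to\hat X$
is, near the induced map $\hat f$, a $\CC^*$-bundle over the fiber in
question. So we have to show that it is smooth at $\hat f$.

Its formal neighborhood at $\hat f$ depends only on the algebra
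$f_*\O_Y$. By Stein factorization we may therefore assume that $f$ is
finite. If $Y=Y'/\Gamma$, where $Y'$ is the Galois closure, the formal
neighborhood for $Y$ is the fixed scheme of $\Gamma$ in that for $Y'$.
The fixed scheme of a finite group in a smooth formal scheme is smooth,
so we may assume that $f$ is Galois.

The tangent space at $\hat f$ is $\hat V$. It is enough to show that
every $\sigma\in\hat V$ is tangent to a formal arc, since the tangent
cone is then the whole tangent space. An element of $G$ acting
trivially on $V$ acts trivially on $\hat V$, because it has finite
order and fixes the Euler field. Dividing $Y$ by these elements, we are
in the setting of Section 2.

By complete reducibility,
$$\hat V=\hat V^{N_1}+\sum_{g\in N_1}(g-1)\hat V^N+
\sum_{R\ {\rm active}}\ \sum_{g\in I_R}(g-1)\hat V.\eqno(1)$$
The first summand consists of vector fields on $\hat Y/N_1$, which is
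\'etale over $\hat X$. By Proposition 2.5, the second consists of
vector fields on $\hat Y/N$. By Proposition 2.4 (b), the terms of the
third for which $\F_R$ is not $N$-invariant consist of vector fields on
$\hat Y$. So we can write
$$\sigma=u_1+u_2+u_3+\sigma_1+\dots+\sigma_m.$$
Here $u_1,u_2,u_3$ are regular vector fields on $\hat Y/N_1$, $\hat
Y/N$, $\hat Y$, and $\sigma_1,\dots,\sigma_m$ are balanced for distinct
$N$-invariant sheets $\F_1,\dots,\F_m$. Consider the equivariant
automorphism
$$\Theta=\exp(tu_3)\circ\theta_{\sigma_1}\circ\dots\circ
\theta_{\sigma_m}\circ\exp(tu_2)\circ\exp(tu_1)=1+t\sigma+\cdots$$
of $\CC(\hat Y)[[t]]$. Let $U\subset X$ be open and let $h$ be a
regular function on $\hat U$. We claim that $\Theta(h)\in
O_\Delta[[t]]$ for every prime divisor $\Delta$ meeting $f^{-1}(U)$.

The coefficients of $\exp(tu_2)\exp(tu_1)h$ are regular and
$N$-invariant. If $\Delta$ is not an active divisor with $\F_\Delta$
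among the $\F_i$, all the remaining factors preserve $O_\Delta[[t]]$,
by Proposition 3.3. Suppose now that $\Delta$ is active and
$\F_\Delta=\F_i$. The coefficients above lie in $A_\Delta$, since
$I_\Delta\subset N$. For $g\in I_\Delta$ and $j\ne i$, the image of
$(g-1)\sigma_j$ in $V$ is tangent to both $\F_i$ and $\F_j$. So
$(g-1)\sigma_j$ is a multiple of the Euler field, and it vanishes
because $g$ has finite order. Therefore $\theta_{\sigma_j}$ commutes
with $I_\Delta$, and it preserves both $O_\Delta[[t]]$ and
$A_\Delta[[t]]$. The factor $\theta_{\sigma_i}$ maps $A_\Delta[[t]]$
into $O_\Delta[[t]]$, and the factors applied after it preserve
$O_\Delta[[t]]$. This proves the claim.

By equivariance and the normality of $Y$, the coefficients of
$\Theta(h)$ are regular on the preimage of $\hat U$. So $\Theta$
defines a formal arc through $\hat f$ with tangent vector $\sigma$.
$\Box$

\medskip
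{\it Proof of Theorem 1.3}. Consider first the setting of Section 2. By
$(*)$ and Proposition 2.4 (c), no sheet is $N$-invariant. The
decomposition (1), with $V$ in place of $\hat V$, then expresses $V$ as
a sum of three $G$-submodules consisting of vector fields on $Y/N_1$,
$Y/N$ and $Y$.

For an arbitrary $f$, write the finite part of its Stein factorization
as $Y'/\Gamma\to X$, with $Y'$ Galois over $X$. Apply the preceding
paragraph to the quotient of $Y'$ by the kernel of the action on $V$.
We have $H^0(Y,f^*T(X))=V^\Gamma$, and taking $\Gamma$-invariants
commutes with sums of submodules. So the quotients by $\Gamma$ of the
three covers give the required factorization.

Inserting automorphisms defines a morphism $\prod_i{\rm
Aut}(Y_i)\to\Hom^s(Y,X)$. Its source is smooth and its differential at
the identity is surjective. Hence $\Hom^s(Y,X)$ is smooth at $f$ and
the morphism is a submersion there. $\Box$

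\section{Fano manifolds of Picard number 1}

Let $X=X_0$ be as in Theorem 1.4, and suppose that the conclusion fails
for some $f$. We pass to the normalization, the Stein factorization and
the Galois closure, and divide by the kernel of the action on $V$. This
puts us in the setting of Section 2 with $G\ne1$. We will derive a
contradiction.

Since $X$ is simply connected and its prime divisors are ample, the
branch divisor $B$ is non-empty, every ramification divisor is active,
and $N=G$. By Proposition 2.3, every minimal component is linear and
has all the $\F_R$ as sheets. The group $G$ is transitive on the sheets
of a minimal component. Hence all sheets are of the form $\F_R$ and
they form one $G$-orbit. At a general point they account for all
components of $\C_x$. Let $s>0$ be the common dimension of the spaces
$V_\F$. Let $a$ be the least $H$-degree of a rational curve through a
very general point, and let $\K$ be a minimal component of degree $a$.

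No sheet is $G$-invariant. Otherwise, by Proposition 2.4 (c), an open
subset of $X$ would be a $\P^k$-bundle. Its base would be a point,
because every divisor meets every curve, and $X$ would be a projective
space. Therefore the $G$-module $W=\sum_\F V_\F$ consists of vector
fields on $Y$ which are logarithmic along all ramification divisors.

Given a sheet $\F_1$, transitivity lets us choose $R$ with $\F_R=\F_1$,
an element $g\in I_R$, and a sheet $\F_2$ such that
$\F_3:=g\F_2\ne\F_2$. These three sheets are distinct. Write
$V_i=V_{\F_i}$.

\medskip
{\bf Proposition 5.1} {\it (a) If $R'$ is a ramification divisor and
$1\ne g'\in I_{R'}$, then $(g'-1)W=V_{\F_{R'}}$.

(b) For each sheet $\F$ and general $y\in Y$, the evaluation $V_\F\to
T_y(Y)$ is injective.}

\medskip
{\it Proof}. (a) We may assume $\F_{R'}=\F_1$. Since $V_2\cap V_3=0$,
the map $g-1:V_2\to V_1$ is injective, hence bijective. Fix a
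$G$-invariant Hermitian product on $V$. Both $g$ and $g'$ act trivially
on $V_1^\perp$, so $V=V_2\oplus V_1^\perp$. If $g'$ preserved $\F_2$,
we would have $(g'-1)V_2\subset V_1\cap V_2=0$, and $g'$ would act
trivially on $V$. Thus $g'\F_2\ne\F_2$, and $g'-1:V_2\to V_1$ is
bijective as well.

(b) Let $k_i(y)\subset V_i$ be the kernel of evaluation at a general
point $y$. Its dimension does not depend on $i$. By Propositions 2.1
and 2.4 (a), $k_i(y)$ is constant along the general leaves of every
sheet other than $\F_i$. In particular an element of $k_2(y)$ vanishes
on the whole leaf of $\F_1$ through $y$. This leaf is stable under $g$,
so $(g-1)k_2(y)\subset k_1(y)$. Equality holds for reasons of
dimension. Hence $k_1(y)$ is constant along the leaves of $\F_1$ too.

The rational map $y\mapsto k_1(y)$ to a Grassmannian is thus constant
on all lifts of the general member of $\K$. The same is true of the
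coefficients of the characteristic polynomials of its coordinates.
These are rational functions on $X$, and they are constant because $X$
has Picard number 1. So $k_1(y)$ does not depend on $y$, and it is
zero. $\Box$

\medskip
{\bf Proposition 5.2} {\it There is no free rational curve on $X$ whose
degree lies strictly between $a$ and $2a$.}

\medskip
{\it Proof}. Let $\nu:\P^1\to X$ be a very general deformation of a
free rational curve of degree less than $2a$.

We first check, by Mori's bend-and-break argument, that $\nu$ is
standard. If not, then $h^0(\nu^*T(X)\otimes\O(-2))\ge2$. We get a
complete one-parameter family of two-pointed stable maps which sweeps
out a surface and sends the marked points to fixed points $x\ne x'$,
each of them very general. A non-constant component through $x$ or $x'$
has degree $\ge a$, so each member has exactly one such component. It
carries both marked points: by stability, a maximal contracted subtree
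containing one marked point would meet two non-constant components.
Resolve the total space and contract all other fiber components. We
obtain a $\P^1$-bundle with two disjoint sections, both of negative
self-intersection because they are contracted in $X$. This is
impossible.

Now let $C'$ be a component of the smooth curve $Y\times_X\P^1$, and
let $J\ne\emptyset$ be the set of sheets $\F_{R'}$ with $R'$ meeting
$C'$. The Galois group $G'$ of $\pi:C'\to\P^1$ is generated by the
corresponding inertia groups. By Proposition 5.1 (a),
$$W=W^{G'}\oplus W',\qquad W'=\sum_{\F\in J}V_\F.$$
Accordingly $\nu^*\E_W$ is the direct sum of a trivial bundle and the
bundle $\E'$ dual to $(\pi_*\O_{C'}\otimes W'^*)^{G'}$. The latter
sheaf has no sections, so $\E'$ is ample, of rank $\dim W'$.

If $|J|\ge2$, it follows that $\deg\nu^*\E_W\ge2s$. If $|J|=1$, then
$\E'\to\nu^*T(X)$ is injective by Proposition 5.1 (b), so the summands
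of $\E'$ have degree 1 or 2. A summand of degree 2 would map
isomorphically onto $T(\P^1)$. But the map factors through
$\nu^*T(X)(-\log B)$, and $\nu$ meets $B$ transversally. Hence
$\E'=\O(1)^s$ and $\deg\nu^*\E_W=s$.

For members of $\K$ we have $|J|=1$, by Proposition 2.3. As $X$ has
Picard number 1, we conclude that
$\deg\nu^*\E_W=(s/a)\deg\nu^*H$ for every $\nu$ as above. This number
is less than $2s$, so it equals $s$. $\Box$

\medskip
{\bf Proposition 5.3} {\it Through a very general point of $X$ there
passes a rational curve whose degree $d$ satisfies $a<d\le3a/2$.}

\medskip
{\it Proof}. Let $b$ be a section of a power of $H$ with zero set $B$.
The elements of $W$ are logarithmic, so each has a unique lift to $\hat
V$ killing $b$. This lifting is linear, $G$-equivariant and compatible
with brackets. By Proposition 5.1 (a), the lifts of elements of $V_\F$
are balanced for $\F$.

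Let $\sigma$ be such a lift, and use the notation of Section 3 on a
general leaf. By Proposition 3.2, the span of $M(x)$ is locally
constant on $\{b\ne0\}$. So it is a fixed subspace
$\Lambda\subset\CC^{k+1}$. All branches of $\sigma$ kill $b$, hence $b$
is invariant under translation by $\Lambda$. For $\xi\in\Lambda$,
Proposition 3.2 applies with $r=\infty$. The branches of $\sigma$ along
$x+t\xi$ are then bounded entire functions of $t$, and so they are
constant. Thus the paths $\gamma_y$ are the integral curves of
$\sigma$. A section $h$ of $H^j$ is a polynomial of degree $ja$ on
$\CC^{k+1}$, and therefore
$$\sigma^{ja+1}(h)=0.\eqno(2)$$

Take $0\ne\sigma_2\in V_2$, and put $\sigma_3=g\sigma_2\in V_3$. Then
$\sigma_3-\sigma_2\in V_1$, and $[\sigma_2,\sigma_3]=0$ by Proposition
2.4 (a). Use the same letters for the lifts, let $y\in\hat Y$ be very
general, and consider
$$(t_2,t_3)\mapsto h\big(\exp(t_2\sigma_2+t_3\sigma_3)\,y\big).$$
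By (2), this is a polynomial of degree $\le ja$ on every line parallel
to one of three distinct directions. Suppose its total degree $e$
exceeds $ja$. Its leading form is then divisible by the $(e-ja)$-th
powers of three pairwise non-proportional linear forms, so
$3(e-ja)\le e$. Thus $e\le3ja/2$ in any case. Taking $H^j$ very ample,
we see that for each $\lambda\in\CC$ the orbit of $y$ under
$\sigma_2+\lambda\sigma_3$ maps into a rational curve on $X$ of degree
$d\le3a/2$.

We have $d\ge a$. If $d=a$, the curve is a minimal rational curve, so
$\sigma_2+\lambda\sigma_3$ is tangent at $y$ to a sheet. There are
finitely many sheets, and by Proposition 2.1 none of them contains both
$\sigma_2(y)$ and $\sigma_3(y)$. Hence $d>a$ for general $\lambda$.
$\Box$

\medskip
{\it End of the proof of Theorem 1.4}. Rational curves through a very
general point are free. So Propositions 5.2 and 5.3 contradict each
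other. $\Box$

\section{An obstructed morphism onto a Fano manifold}

This section is independent of the preceding ones. Fix $r\ge2$ and
$l\ge1$. Let $z_1,\dots,z_r$ be coordinates on $\P^{r-1}$, and let $F$
be the hyperplane class. Let $B$ be the split $\P^l$-bundle over
$\P^{r-1}$ with fiber coordinates $x$ of class $L$ and $y_1,\dots,y_l$
of class $L-3F$. Over $B$, take the split $\P^r$-bundle with fiber
coordinates $u_1,\dots,u_r$ of class $U$ and $s$ of class $U-2L+F$. Let
$X$ be the hypersurface
$$z_1u_1+\dots+z_ru_r=x^2s\eqno(3)$$
in this bundle. It is a linear $\P^{r-1}$-subbundle, so it is a
rational manifold of dimension $2r-2+l$ and Picard number 3. For
$(r,l)=(2,1)$ it is a threefold. By adjunction,
$$-K_X=(r-3l)F+(l-1)L+rU.$$
The classes $F$ and $L$ are base point free. So is $U$: where all $u_i$
vanish we have $s\ne0$ and $x=0$, and then some $sy_j^2z_i^5$ is
non-zero. No curve has degree zero for all three classes. Hence $X$ is
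Fano for $(r,l)=(7,2)$, and its dimension is then 14.

Write $y=y_1$. Let $B'\to B$ be the double cover defined by two
sections $p,p'$ of $L$ with
$$p+p'=x,\qquad pp'=y^2z_1^4z_2^2.$$
Its branch divisor is reduced, so $B'$ is normal. Let $B''\to B'$ be
the normalized cyclic triple cover defined by a section $\varphi$ of
$L$ with
$$\varphi^3=\Phi:=y^2z_1z_2\,(z_2^4p+z_1^4p').$$
In the chart $y=z_2=1$, put $\eta=p/z_1^4$ and $\kappa=z_1^2/\varphi$.
Then
$$\varphi^3=z_1^5(\eta+\eta^{-1}),\qquad
z_1=\kappa^3(\eta+\eta^{-1}).\eqno(4)$$
The first equation shows that $B''\to\P^{r-1}$ has connected fibers.
The second shows that $B''$ is rational. So $Y=X\times_BB''$ is a
normal rational variety, and $H^1(Y,\O_Y)=0$. Let $f:Y\to X$ be the
projection. We grade sections on $B''$ and on $Y$ by ${\bf Z}/3$, using
the triple cover, so that $\varphi$ has weight 1.

\medskip
{\bf Proposition 6.1} {\it On $Y$, the classes $F$, $L$, $U$ and
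$U-2L+F$ have no non-zero sections of weight 2.}

\medskip
{\it Proof}. We first prove the same for the class $2L-F$ on $B''$. A
section of weight 2 has the form $\varphi^2h$, where $h$ is a rational
section of $-F$ on $B'$ such that $\Phi^2h^3$ is regular. The order of
$\Phi$ is 5 along $\{z_1=p=0\}$, 3 along $\{z_2=p'=0\}$, and 2 along
both components of $\{y=0\}$. It is 1 along
$$D_1=\{z_1=p'=0\}\quad\mbox{and}\quad D_2=\{z_2=p=0\},$$
and the remaining zeros of $\Phi$ are simple by (4). Therefore
$yz_1^3z_2^2h$ is a regular section of $L+F$ on $B'$, vanishing to
order $\ge3$ on $D_1$ and to order $\ge2$ on $D_2$. Write it as
$$cp+c'p'+\sum_jd_jy_j,$$
where $c,c'$ are linear forms and the $d_j$ are quartic forms in $z$.
Since $p'$ has order 4 on $D_1$, the polynomial $cx+\sum d_jy_j$ is
divisible by $z_1^3$. Since $p$ has order 2 on $D_2$, the polynomial
$c'x+\sum d_jy_j$ is divisible by $z_2^2$. So $c=c'=0$, and each
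quartic $d_j$ is divisible by $z_1^3z_2^2$. Thus $h=0$.

The assertions for $F$ and $L$ follow on multiplying by $y^2z_1^4$ and
$yz_1^2$. The divisor $\{s=0\}\subset Y$ is the fiber product over
$\P^{r-1}$ of $B''$ and the variety $\{\sum
z_iu_i=0\}\subset\P^{r-1}\times\P^{r-1}$. Because $B''\to\P^{r-1}$ has
connected fibers, all sections of $U$ on this divisor come from the
second factor and have weight 0. A section of $U$ of weight 2 is thus
$s$ times a section of $2L-F$ of weight 2, and it vanishes. The
assertion for $U-2L+F$ follows on multiplying by $y^2z_1^5$. $\Box$

\medskip
{\it Proof of Theorem 1.5}. The section $\Phi p'^3$ is divisible by
$z_1^3$, and $\Phi p^3$ is divisible by $z_2^3$. By normality,
$\varphi p'/z_1$ and $\varphi p/z_2$ are regular on $B''$. Replace
$x,u_1,u_2$ by
$$x+t\varphi,\qquad u_1+2ts\,\varphi p'/z_1,\qquad
u_2+2ts\,\varphi p/z_2,$$
and keep the other coordinates. Equation (3) still holds modulo $t^2$,
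so this is a first-order deformation of $f$.

Suppose that it extends modulo $t^3$. Since $H^1(Y,\O_Y)=0$, the
pull-backs of $F,L,U$ remain constant, by isomorphisms extending the
given ones modulo $t^2$. The extension is therefore given by adding to
each coordinate $w$ a term $t^2w^{(2)}$, where $w^{(2)}$ is a section
of the same class on $Y$. The coefficient of $t^2$ in (3) gives
$$\sum_i\big(z_iu_i^{(2)}+u_iz_i^{(2)}\big)
=\varphi^2s+2xs\,x^{(2)}+x^2s^{(2)}.$$
By Proposition 6.1, the part of weight 2 of this equation reads
$0=\varphi^2s$, which is false. So $\Hom^s(Y,X)$ is not smooth at $f$.
Finally, replacing $Y$ by a resolution changes neither $f_*\O_Y$ nor
the infinitesimal deformations of $f$. $\Box$

\bigskip
\bigskip
{\bf References}
\medskip

[A] Araujo, C.: Rational curves of minimal degree and
characterizations of projective spaces. Math. Ann. {\bf 335} (2006)
937-951. Numbering as in arXiv:math/0410584

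[FH] Fu, B. and Hwang, J.-M.: Classification of non-degenerate
projective varieties with non-zero prolongation and application to
target rigidity. Invent. math. {\bf 189} (2012) 457-513

[H1] Hwang, J.-M.: Deformation of holomorphic maps onto Fano manifolds
of second and fourth Betti numbers 1. Ann. Inst. Fourier {\bf 57}
(2007) 815-823

[H2] Hwang, J.-M.: Deformation of holomorphic maps onto the blow-up of
the projective plane. Ann. scient. Ec. Norm. Sup. {\bf 40} (2007)
179-189

[H3] Hwang, J.-M.: Unobstructedness of deformations of holomorphic maps
onto Fano manifolds of Picard number 1. J. reine angew. Math. (2009),
arXiv:0908.2009

[HKP] Hwang, J.-M., Kebekus, S. and Peternell, T.: Holomorphic maps
onto varieties of non-negative Kodaira dimension. J. Alg. Geom. {\bf
15} (2006) 551-561

[HM] Hwang, J.-M. and Mok, N.: Birationality of the tangent map for
minimal rational curves. Asian J. Math. {\bf 8} (2004) 51-64

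[K] Koll\'ar, J.: Rational curves on algebraic varieties. Springer
Verlag (1996)

[KP] Kebekus, S. and Peternell, T.: A refinement of Stein factorization
and deformations of surjective morphisms. arXiv:math/0508285

[KST] Kebekus, S., Sol\'a Conde, L. and Toma, M.: Rationally connected
foliations after Bogomolov and McQuillan. J. Alg. Geom. {\bf 16} (2007)
65-81. Numbering as in arXiv:math/0505222

\end{document}
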